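# A short proof of Hartlieb's classification of special families of cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartlieb classified the finite groups whose families of invariant cubic threefolds fill out the associated positive-dimensional PEL subvariety of $\mathcal A_5$. Outside the locus of cyclic cubics, only $\mathrm{Alt}(4)$ and $\mathrm{Alt}(5)$ occur. His proof uses the Wei–Yu classification of automorphism groups and a computer search through their representations. We give a short proof that uses neither.

## 1. Introduction

Let $V$ be the space of linear forms on $\mathbb C^5$, and let $U\subset S^3V$ be the set of smooth cubic forms. Let $M=U/\mathrm{GL}(V)$ be the moduli space of smooth cubic threefolds and $J\colon M\to\mathcal A_5$ the intermediate Jacobian map.

A cubic is *cyclic* if it equals $x_0^3+f(x_1,\dots,x_4)$ in suitable coordinates. Such cubics form a locus $M^{\rm cyc}\subset M$. The *Klein cubic* is $K=\sum_{j\in\mathbb Z/5}x_j^2x_{j+1}$.

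For a finite group $G\subset\mathrm{GL}(V)$, let $\bar G$ be its image in $\mathrm{PGL}(V)$ and $M_G$ the image of $U^G$ in $M$. For $F\in U^G$ and $Y=\{F=0\}$, consider the condition

$$\dim M_G=\dim\,(S^2H^{2,1}(Y))^G.\tag{$\star$}$$

The right side is the dimension of the special subvariety $Z_G\subset\mathcal A_5$ defined by the action of $G$ on $H^3(Y,\mathbb Z)$. The main theorem of [Ha] is the following.

**Theorem A** ([Ha, Theorem 0.4]). *Suppose that $\dim M_G>0$ and that $(\star)$ holds. Then either $M_G\subset M^{\rm cyc}$, or $\bar G$ is isomorphic to $\mathrm{Alt}(4)$ or $\mathrm{Alt}(5)$ and $M_G$ contains the Klein cubic.*

Under the standing convention of [Ha, §2.2], the map $G\to\bar G$ is an isomorphism. We do not need this convention.

We also prove the companion statements [Ha, Theorems 0.3, 0.5 and 6.1]. The last of these is Theorem A with the hypothesis $Z_G\subset\overline{J(M)}$ in place of $(\star)$.

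**Theorem B.**

1. *Suppose $M_G\neq\emptyset$. Then $(\star)$ holds if and only if $Z_G\subset\overline{J(M)}$. In that case $\overline{J(M_G)}=Z_G$ is a special subvariety of PEL type.*
2. *For $n=4,5$ there is a subgroup $G\cong\mathrm{Alt}(n)$ of $\mathrm{GL}(V)$ for which $\overline{J(M_G)}$ is a nonempty special subvariety, and $\bar G$ is unique up to conjugacy. This subvariety has dimension $6-n$. The family $M_G$ contains the Klein cubic, which is not cyclic.*

For $n=4$, uniqueness has to be read in $\mathrm{PGL}(V)$. Twisting by a character of order three changes the conjugacy class in $\mathrm{GL}(V)$ without changing $M_G$.

**Previous work.** The only earlier proof of Theorem A that I know is Hartlieb's. It starts from the computer-assisted classification of automorphism groups by Wei and Yu [WY]. It then tabulates 107 abelian actions, uses GAP to run through the characters of degree five of every non-abelian group that occurs, and examines the remaining cases individually. Fu, Wang and Zheng [FWZ] have since classified the 40 families of cubic threefolds with specified automorphism group action, also by computer. That $M^{\rm cyc}$ gives a special subvariety goes back to Allcock, Carlson and Toledo [ACT].

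**What is new.** The new contribution is the proof of Theorem A in §§2–4. Condition $(\star)$ says exactly that *the character $\det^2$ does not occur in $V$*. We determine the possible eigenvalues of a single automorphism of a non-cyclic cubic. Trace arguments then force $\det=1$, and a Sylow count gives $|\bar G|=12$ or $60$. No classification of automorphism groups or of linear groups, no lifting theorem, and no machine computation is used. Section 5 proves Theorem B, including a direct proof that the two permutation families are not special. No result of [Ha] is used.

Several ingredients are known. The conormal space of the period map is the space of polar quadrics; see [CFNP]. The use of $\lambda\mapsto\lambda^{-2}$ on eigenvalues appears in [GL], and the eigenvalue patterns that we rederive are known from [GL, WY]. Bounding the order of a group by its character values is an idea of Blichfeldt [Bl].

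**Facts used for Theorem A.** Let $I$ be the ideal generated by the partial derivatives of a smooth cubic form $F$, and put $R=\mathrm{Sym}(V)/I$. Besides textbook finite group theory, we use three classical facts.

- **(F1)** The graded pieces of $R$ have dimensions $1,5,10,10,5,1$. The Hessian determinant of $F$ spans $R_5$, and the pairing $R_2\times R_3\to R_5$ is perfect [Hu, Chapter 1].
- **(F2)** The map $\ell\mapsto\mathrm{Res}(\ell\,\Omega/F^2)$ is an isomorphism $V\to H^{2,1}(Y)$, where $\Omega$ is the contraction of $dx_0\wedge\dots\wedge dx_4$ with the Euler field [Gr].
- **(F3)** The simple group $\mathrm{PSL}_2(\mathbb F_{11})$ contains $\mathrm{Alt}(5)$, and hence $\mathrm{Alt}(4)$. It acts on $V$ fixing $K$, and its elements of order $2,3,5$ have traces $1,-1,0$ respectively [Kl, Ad].

We write $\chi$ for the character of $V$ and $d$ for its determinant. For a linear character $\alpha$, let $m(\alpha)$ be its multiplicity in $V$.

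## 2. Two lemmas on multiplicities

In this section $G$ is a finite group fixing a smooth cubic form $F$.

**Lemma 1.** *We have*
$$\dim(S^2H^{2,1}(Y))^G=\dim(S^2V\otimes d^2)^G=\dim M_G+m(d^2).$$
*In particular, $(\star)$ is equivalent to $m(d^2)=0$.*

*Proof.* The tangent space to the orbit of $F$ is $I_3$. It has dimension $25$, so $I_3\cong\mathfrak{gl}(V)$ as a $G$-module. Hence $\dim R_3^G$ does not depend on $F\in U^G$. The differential of the action map $\mathrm{GL}(V)\times U^G\to U$ at $(1,F)$ has image $I_3+(S^3V)^G$, so this map has constant rank $25+\dim R_3^G$. The fibres of $U\to M$ are the $25$-dimensional orbits. Therefore
$$\dim M_G=\dim R_3^G.\tag{1}$$

The form $\Omega$ has character $d$, and the Hessian determinant has character $d^{-2}$. So (F2) and (F1) give $H^{2,1}\cong V\otimes d$ and $R_2\otimes d^2\cong R_3^*$. Also $v\mapsto\partial_vF$ identifies $V^*$ with $I_2$. Twisting $0\to I_2\to S^2V\to R_2\to0$ by $d^2$ gives
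$$0\to V^*\otimes d^2\to S^2H^{2,1}\to R_3^*\to0 .$$
Now take $G$-invariants. ∎

**Lemma 2.** *For every linear character $\alpha$ of $G$, we have $m(\alpha)\le m(\alpha^{-2})$.*

*Proof.* The quadratic map $V^*\to V$, $v\mapsto\partial_v^2F$, is equivariant. It is twice the gradient map of $F$, so it vanishes only at $0$. It sends the $\alpha^{-1}$-eigenspace of $V^*$ into the $\alpha^{-2}$-eigenspace of $V$. We obtain $m(\alpha^{-2})$ quadratic forms in $m(\alpha)$ variables with no common nontrivial zero, which forces the inequality. ∎

## 3. The eigenvalues of one automorphism

**Lemma 3.** *Let $g$ have finite order and fix a smooth non-cyclic cubic form $F$. Suppose $\dim M_{\langle g\rangle}>0$. After multiplying $g$ by a cube root of unity, its eigenvalues are given by a row of the following table. Here $\omega,i,\varepsilon,\zeta$ stand for arbitrary primitive roots of unity of orders $3,4,5,8$.*

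| $d(g)$ | eigenvalues | order | $\chi(g)$ |
|---|---|---|---|
| $1$ | $1,1,1,1,1$ | 1 | $5$ |
| $1$ | $1,1,1,-1,-1$ | 2 | $1$ |
| $1$ | $1,1,1,\omega,\bar\omega$ | 3 | $2$ |
| $1$ | $1,\omega,\omega,\bar\omega,\bar\omega$ | 3 | $-1$ |
| $1$ | $1,\varepsilon,\varepsilon^2,\varepsilon^3,\varepsilon^4$ | 5 | $0$ |
| $1$ | $1,\omega,-\omega,\bar\omega,-\bar\omega$ | 6 | $1$ |
| $-1$ | $1,1,1,1,-1$ | 2 | $3$ |
| $-1$ | $1,1,-1,i,-i$ | 4 | $1$ |
| $-1$ | $1,1,-1,\omega,\bar\omega$ | 6 | $0$ |
| $-1$ | $1,\omega,\omega,\bar\omega,-\bar\omega$ | 6 | $\pm\sqrt{-3}$ |
| $-i$ | $1,1,1,-1,i$ | 4 | $2+i$ |
| $i$ | $1,1,-1,-1,i$ | 4 | $i$ |
| $-i$ | $\omega,\bar\omega,1,-1,i$ | 12 | $-1+i$ |
| $-\zeta^{-1}$ | $1,1,-1,\zeta^{-2},\zeta$ | 8 | $1+\zeta^{-2}+\zeta$ |
| $-\zeta$ | $\zeta^2,1,-1,\zeta^{-2},\zeta$ | 8 | $\zeta$ |

*Proof.* Put $\phi(\lambda)=\lambda^{-2}$, and write $m(\lambda)$ for the multiplicity of an eigenvalue. The following three rules apply to $g$ and to all its powers.

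**(a)** *We have $m(\lambda)\le m(\phi(\lambda))$.* This is Lemma 2.

**(b)** *Some product of two eigenvalues, possibly equal, is $d(g)^{-2}$.* Indeed, $S^2V\otimes d^2$ has a nonzero invariant by Lemma 1.

**(c)** *An element of order three does not have exactly two distinct eigenvalues.* Otherwise $F$ is a sum of two smooth cubic forms, one in the variables of each eigenspace. One of these has at most two variables. A smooth binary cubic is a sum of two cubes, so $F$ would be cyclic.

Write $g=su$, where $s$ and $u$ are powers of $g$ of odd order and of $2$-power order respectively.

*The odd part.* The map $\phi$ permutes the roots of unity of odd order. By (a), the multiplicities of $s$ are constant on its cycles. A cycle of length $k=1,\dots,5$ consists of roots of order dividing $|(-2)^k-1|=3,3,9,15,33$. Cube roots of unity are fixed by $\phi$. So the eigenvalues of $s$ are cube roots of unity together with at most one cycle of length $3$, $4$ or $5$.

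- With a cycle of length $3$, the eigenvalues of $s^3$ are $1,1,\omega,\omega,\omega$. This contradicts (c).
- With a cycle of length $5$, the eigenvalues of $s^3$ are $\lambda^a$, where $\lambda$ has order $11$ and $a$ runs over the nonzero squares modulo $11$. Their product is $1$, and $-1$ is not a square modulo $11$. This contradicts (b).
- With a cycle of length $4$, rescale so that the cycle consists of the primitive fifth roots of unity. By (c) for $s^5$, the remaining eigenvalue of $s$ is $1$. Iterating $\phi$ on the eigenvalues of $g$ now produces all five fifth roots of unity. So $g$ is in the row of order $5$.

We may therefore assume $s^3=1$. By (c), after rescaling, either $s=1$ or $s$ is in one of the two rows of order $3$.

*The even part.* If $a^3=1$, then $\phi(a\lambda)=a\phi(\lambda)$. So (a) holds for $u$ on each eigenspace of $s$ separately. In particular, an eigenvalue of order $2^k$ generates a chain of $k+1$ distinct eigenvalues. On an eigenspace of dimension at most three, the possibilities for $u$ are therefore
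$$(1),\qquad(1,\pm1),\qquad(1,1,\pm1),\qquad(1,-1,i).$$
For $s\ne1$, this gives the six rows involving $\omega$.

Now let $s=1$. If $g^4=1$, the inequalities $m(\pm i)\le m(-1)\le m(1)$ give the six rows of order dividing $4$.

If $g$ has order $8$, its eigenvalues are $b,1,-1,\zeta^{-2},\zeta$. Rule (a) leaves $b\in\{1,\zeta^2,-\zeta\}$, and (a) for $g^2$ excludes $-\zeta$.

If $g$ has larger order, one chain fills $V$. The eigenvalues are $1,\xi^8,\xi^4,\xi^{-2},\xi$, with $\xi$ of order $16$. No product of two of them equals $d(g)^{-2}=\xi^{10}$. This contradicts (b). ∎

## 4. Proof of Theorem A

Suppose $M_G\not\subset M^{\rm cyc}$, and choose a non-cyclic $F\in U^G$. The scalars fixing $F$ form the group $\mu_3$, on which $d$ is injective. Let $G_0$ be the subgroup of $\mu_3G$ consisting of the elements whose determinant has $2$-power order. By Lemma 3, $\mu_3G=\mu_3\times G_0$, and every element of $G_0$ appears in the table.

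Replacing $G$ by $G_0$ changes none of $\bar G$, $M_G$ and $(\star)$. We may thus assume that $G\cong\bar G$ and that **every element of $G$ appears in the table**. By Lemma 1, $m(d^2)=0$.

### Step 1: $d^2=1$

Suppose not. We will exhibit $d^2$ as a constituent of $V$.

Fix a $G$-invariant Hermitian inner product. Let $\Sigma\subset G$ be the set of elements of order $4$ and determinant $\pm i$. By the table, every $h$ with $d(h)^2\ne1$ has a power in $\Sigma$. Each $g\in\Sigma$ has exactly one non-real eigenvalue. Call its eigenline $L_g$. Then $g^2$ is the reflection along $L_g$.

*Any two lines $L_g$ and $L_{g'}$ are equal or orthogonal.* Let $e,e'$ be unit vectors spanning them. Then $\chi(g\,g'^2)=\chi(g)-2\langle ge',e'\rangle$, so
$$\operatorname{Im}\chi(g\,g'^2)=\pm\bigl(1-2|\langle e,e'\rangle|^2\bigr).$$
But $g\,g'^2$ has determinant $\pm i$, so by the table this imaginary part is $\pm1$. Hence $|\langle e,e'\rangle|$ is $0$ or $1$.

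*In fact they are equal.* Suppose $L_g\perp L_{g'}$. The line $gL_{g'}=L_{gg'g^{-1}}$ is also orthogonal to $L_g$. If it differed from $L_{g'}$, we would have reflections along three orthogonal lines. Their product would have the eigenvalue $-1$ three times, which the table forbids. So $g$ preserves $L_{g'}$ and acts on it by $\pm1$. Likewise $g'$ acts on $L_g$ by $\pm1$. Then one of $gg'$ and $g^{-1}g'$ has a repeated eigenvalue $i$ or $-i$, which the table also forbids.

The common line $L_g$ is therefore $G$-stable. Let $\alpha$ be its character. By Lemma 2, the characters $\alpha^{-2},\alpha^4,\alpha^{-8}$ also occur in $V$.

The group $d(G)$ is cyclic of order $4$ or $8$. Let $X$ be the set of $h\in G$ such that $d(h)$ generates $d(G)$. It is the complement of a proper subgroup, so it generates $G$. For $h\in X$, passing to a power in $\Sigma$ shows that $\alpha(h)$ is the last eigenvalue listed in the row of $h$.

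If $|d(G)|=4$, then $d^2$ and $\alpha^{-2}$ both equal $-1$ on $X$. So $d^2=\alpha^{-2}$.

If $|d(G)|=8$, then $\chi=\alpha+\alpha^{-2}+\alpha^4+\alpha^{-8}+\beta$ for a linear character $\beta$. The last two rows say that, for each $h\in X$, either

- $\beta(h)=1$ and $d(h)^2=\alpha(h)^{-2}$, or
- $\beta(h)=\alpha(h)^2=d(h)^2$.

If the first alternative always holds, then $d^2=\alpha^{-2}$. Otherwise $\beta^{-2}$, which is a constituent by Lemma 2, takes the value $-1$ at some $h\in X$. It must then be $\alpha^4$, which equals $-1$ on all of $X$. So the second alternative always holds, and $d^2=\beta$.

In every case $d^2$ occurs in $V$, a contradiction. Thus $d^2=1$, and our hypothesis becomes $m(1)=0$.

### Step 2: $d=1$

Otherwise
$$m(1)-m(d)=\frac2{|G|}\sum_{d(g)=-1}\operatorname{Re}\chi(g).$$
By the table every term is nonnegative, and the terms with $g$ of $2$-power order are positive. Such a term exists: take a suitable odd power of any element of determinant $-1$. So $m(1)>0$, a contradiction.

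### Step 3: counting

Only the first six rows remain, and $\sum_{g\in G}\chi(g)=0$. The only negative trace is $-1$, on elements of order three.

If a virtual character of a group $P$ vanishes away from the identity, then $|P|$ divides its degree. Apply this to Sylow $2$-, $3$- and $5$-subgroups, using $\chi-1$, $(\chi-2)(\chi+1)$ and $\chi$ respectively. These have degrees $4$, $18$ and $5$. So $|G|$ divides $4\cdot9\cdot5$, and the Sylow $3$-subgroups are abelian.

*No element has trace $2$.* There is no element of order $15$, and the square of an element of order $6$ has trace $-1$. So the centralizer of an element of trace $2$ is a $3$-group. It is therefore the unique Sylow $3$-subgroup containing that element.

If such elements exist, every Sylow $3$-subgroup $P$ contains at least two of them. Put $\sigma(P)=\sum_{g\in P\setminus\{1\}}\chi(g)$. If $|P|=3$, then $\sigma(P)=4$. If $|P|=9$, then $\sigma(P)\ge4-6$ and $\sigma(P)\equiv-5\pmod 9$, so $\sigma(P)\ge4$. The sum $\sum_P\sigma(P)$ counts each element of trace $2$ exactly once and each element of trace $-1$ at least once. Hence $\sum_{g\in G}\chi(g)\ge\sum_P\sigma(P)>0$, a contradiction.

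We can now use $\chi+1$, of degree $6$, on a Sylow $3$-subgroup. This shows that $|G|$ divides $60$. Let $n_k$ be the number of elements of order $k$. The equation $\sum\chi(g)=0$ reads
$$n_3=5+n_2+n_6 .$$
All subgroups of order $3$ are conjugate. If $n_6>0$, every element of order $3$ is thus the square of an element of order $6$. That gives $n_6\ge n_3$, which is impossible. So $n_6=0$, and
$$|G|=1+n_2+n_3+n_5=2n_3-4+n_5 .$$

Since $n_3\ge5$, Sylow's theorem gives $n_3\in\{8,20\}$ and $n_5\in\{0,4,24\}$. Only two choices make $|G|$ a divisor of $60$:
$$(n_3,n_5,|G|)=(8,0,12)\quad\text{or}\quad(20,24,60).$$
A group of order $12$ with four Sylow $3$-subgroups is $\mathrm{Alt}(4)$. A group of order $60$ with six Sylow $5$-subgroups is $\mathrm{Alt}(5)$ [DF, §4.5].

In both cases $\chi$ takes the values $5,1,-1,0$ on elements of order $1,2,3,5$. A representation is determined by its character. So by (F3), $G$ is conjugate to a group fixing $K$, and $M_G$ contains the Klein cubic. This proves Theorem A. ∎

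## 5. Proof of Theorem B

This section is not needed for Theorem A. Let $\mathbb H$ be the Siegel space of genus five. Its tangent space at a period point of $Y$ is the space of symmetric bilinear forms on $H^{2,1}(Y)$. We use the following standard results.

- **(F4)** For a finite group $G\subset\mathrm{Sp}_{10}(\mathbb Z)$, the fixed locus $\mathbb H^G$ is a connected totally geodesic submanifold of dimension $\dim(S^2H^{2,1})^G$. Its image $Z_G$ is a special subvariety of PEL type [FGP, §3].
- **(F5)** Up to a nonzero constant, the differential of the period map is the injection sending $Q\in R_3$ to the form $(a,b)\mapsto Qab\in R_5$ on $V$ ([Gr]; see also [CFNP]).
- **(F6)** The map $J$ is a locally closed embedding [CG, CL]. The automorphism group of the polarized intermediate Jacobian is $\mathrm{Aut}(Y)\times\{\pm1\}$ [Zh, Proposition 1.6].
- **(F7)** The preimage in $\mathbb H$ of a special subvariety is a countable union of closed, connected, totally geodesic complex submanifolds of the same dimension [Mo].

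**Part 1.** Since $U^G$ is connected, $J(M_G)\subset Z_G$. Under $(\star)$ the dimensions agree, so $\overline{J(M_G)}=Z_G$. This is the argument of [FGP] and [Ha].

For the converse, let $\tau$ be a period point of $Y$. By (F5), the local deformation space of $Y$ embeds in $\mathbb H$ as an $\mathrm{Aut}(Y)$-stable smooth germ with tangent space $R_3$. By (F6), this germ is stable under the stabilizer of $\tau$ in $\mathrm{Sp}_{10}(\mathbb Z)$, and it maps onto a neighbourhood of $J(Y)$ in $\overline{J(M)}$. Near $\tau$ it is therefore the whole preimage of $\overline{J(M)}$. If $Z_G\subset\overline{J(M)}$, it follows that $(T_\tau\mathbb H)^G=R_3^G$. By (1), this is $(\star)$.

**Part 2: existence.** Take the subgroups $\mathrm{Alt}(4)$ and $\mathrm{Alt}(5)$ from (F3). They lie in a perfect group, so $d=1$. The sums $\sum\chi(g)$ are $5+3-8=0$ and $5+15-20=0$. So $(\star)$ holds by Lemma 1, and Part 1 applies.

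The character of $S^2V$ takes the values $15,3,0,0$ on elements of order $1,2,3,5$. Hence the two dimensions are $(15+3\cdot3)/12=2$ and $(15+15\cdot3)/60=1$.

A cyclic cubic has a directional derivative that is the square of a nonzero linear form. Suppose $\sum a_j\partial_jK=(\sum l_jx_j)^2$. Comparing coefficients gives $l_{j-1}^2=a_j=l_jl_{j+1}$ and $l_{j-1}l_{j+1}=0$. Thus $l_{j-1}^3=0$ for all $j$, and $K$ is not cyclic.

**Part 2: uniqueness.** A faithful five-dimensional representation of $\mathrm{Alt}(4)$ is the sum of the three-dimensional irreducible representation and two linear characters. After a twist by a linear character, it is either the representation above or the permutation representation on five letters.

For $\mathrm{Alt}(5)$, a three-dimensional constituent would give an element with eigenvalues $1,1,1,\varepsilon,\varepsilon^{-1}$, contrary to Lemma 2. So again $V$ is either the representation above or the permutation representation.

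It remains to exclude the permutation representations. Let $A=\mathrm{Alt}(5)$ permute the coordinates, and let $G$ be $A$ or $\mathrm{Alt}(4)\subset A$. Put $z=\sum x_j$ and $u_j=x_j-z/5$, and consider
$$F_0=\sum x_j^3,\qquad F_1=z^3+\sum u_j^3 .$$
Both lie in $U^A$; the second defines the triple cover of $\mathbb P^3$ branched along the Clebsch surface. We compare the spaces of bilinear forms $R_3^A$ given by (F5).

- For $F_0$, the ideal $I$ is generated by the $x_j^2$. The class of $\sum_{j<k<l}x_jx_kx_l$ gives the matrix with zeros on the diagonal and ones elsewhere. This form is nondegenerate.
- For $F_1$, the ideal $I$ contains $z^2$ and $\sum u_j^3$. The $A$-invariant cubics are spanned by $z^3$, $z\sum u_j^2$ and $\sum u_j^3$. So $z$ annihilates $R_3^A$, and every form in $R_3^A$ is degenerate.

Suppose that $\overline{J(M_G)}$ is special. By (F7), Baire's theorem and the identity theorem, the period map of the universal cover of $U^G$ lands in one closed, connected, totally geodesic submanifold $D$ of dimension $\dim M_G$. By (1) and (F5), the tangent space of $D$ at each of these period points is $R_3^G$.

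Join $F_0$ to $F_1$ by a path in $U^A$ and lift it. This gives period points $\tau_0,\tau_1\in D\cap\mathbb H^A$, and at both of them $TD\cap T\mathbb H^A=R_3^A$. The geodesic symmetry about their midpoint exchanges them and preserves both $D$ and $\mathbb H^A$. It is induced by an element of $\mathrm{Sp}_{10}(\mathbb R)$, so it preserves the ranks of tangent vectors viewed as bilinear forms. This contradicts the comparison above. ∎
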